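\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ve}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}

\begin{document}

\title[Monotone properties in minor-closed classes]{A short proof of the testability of monotone properties in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph property is \emph{testable} if a constant number of queries suffices to tell the graphs that have it from the graphs that are far from having it. Esperet and Norin proved that in a proper minor-closed class, with no bound on the degrees, every monotone property is testable with one-sided error by random neighbor queries. Their argument rests on the theorem of Czumaj and Sohler on testing subgraph-freeness, and on a decomposition derived from the Graph Minor Structure Theorem.

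We give a short proof that needs neither. The only results used without proof are Mader's bound on the density of graphs excluding a minor and the classical lemmas of K\H{o}nig and Higman.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Property testing}\label{sec:pt}

Let $\Po$ be a graph property and let $\eps>0$. An $n$-vertex graph is \emph{$\eps$-far from $\Po$} if it cannot be turned into a graph of $\Po$ by adding and deleting fewer than $\eps n$ edges in total. A \emph{tester with one-sided error} is a randomized algorithm that always accepts an input in $\Po$, and rejects an $\eps$-far input with probability at least $\frac23$. The property is \emph{testable with one-sided error} on a class of graphs if, for every $\eps>0$, there is such a tester for inputs from the class whose number of queries is bounded independently of the input. A property is \emph{monotone} if it is closed under taking subgraphs.

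\medskip

For dense graphs, where distances are measured on the scale $n^2$, all monotone properties are testable \cite{AS08}. For bounded degree graphs excluding a minor, all properties are testable if two-sided error is allowed \cite{NS13}. We are concerned with the \emph{sparse model}, in which degrees are unrestricted, and with a weak form of access to the input: the tester can draw a uniformly random vertex, and it can ask the \emph{random neighbor oracle} for a uniformly random neighbor of a given vertex. After the case of bipartiteness had been settled in \cite{CMOS19}, Czumaj and Sohler dealt with finitely many forbidden subgraphs.

\begin{thm}[\cite{CS19}]\label{thm:CS}
Let $\Go$ be a proper minor-closed class and $\Ho$ a finite set of graphs. Having no subgraph in $\Ho$ is testable on $\Go$ with one-sided error, using the random neighbor oracle.
\end{thm}

Humeau, Kant\'e, Mock, Picavet and Vigny \cite{HKMPV} found a simpler proof of Theorem~\ref{thm:CS}. They also extended it to classes of bounded expansion, as did Awofeso, Greaves, Lachish, Levi and Reidl \cite{AGLLR}; see \cite{MR26} for nowhere dense classes. Properties such as $k$-colorability have infinitely many minimal forbidden subgraphs and are not covered by these results. They are covered by the main theorem of Esperet and Norin, which is the subject of this paper.

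\begin{thm}[\cite{EN22}]\label{thm:main}
Let $\Go$ be a proper minor-closed class. Every monotone property $\Po$ is testable on $\Go$ with one-sided error, using the random neighbor oracle.
\end{thm}

The threshold $\eps n$ in our definition is that of \cite{CS19,HKMPV}, whereas \cite{EN22} writes $\eps|E(G)|$. For graphs of $\Go$ without isolated vertices, $n$ and $|E(G)|$ are within a constant factor of each other, so the two versions of Theorem~\ref{thm:main} are equivalent. If isolated vertices are unrestricted, then both theorems have to be read with $\eps n$, since no tester can find a single triangle among $n-3$ isolated vertices.

\subsection{The proof}

The shortest route to Theorem~\ref{thm:main} that we know of in the literature is the reduction of \cite{EN22} followed by \cite{HKMPV}. It has three steps.
\begin{enumerate}
\item Deleting a small fraction of the edges makes the tree-depth bounded. In \cite{EN22} this is deduced from the low tree-width partitions of DeVos et al.\ \cite{DDOSRSV}, which depend on the Graph Minor Structure Theorem, and from a theorem of Dvo\v r\'ak and Sereni \cite{DS20} on graphs of bounded tree-width.
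\item Only finitely many minimal obstructions to $\Po$ have a given tree-depth. Hence a graph that is far from $\Po$ contains many edge-disjoint copies of one of them.
\item The tester finds this obstruction, by Theorem~\ref{thm:CS}.
\end{enumerate}
We keep this outline and prove all three steps in full. The second is short and we treat it in the known way. The simplification lies in the other two.

\medskip

For the first step we repeat two operations: pass to a cluster of bounded diameter, and delete a few short paths. If this could go on forever, the pigeonhole principle would produce a subdivision of a large clique. Tree-width plays no role. The closest earlier argument is the Baker game of Dvo\v r\'ak \cite{Dvo20}, from which we take the idea of alternating vertex deletions with cuts at growing scales. That argument also avoids the structure theorem, but it goes through geodesic partitions, chordal graphs and clique-sums, none of which is needed here. Our clusters come from the star contractions of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CHW08}, and the paths are chosen as in the splitter game of Grohe, Kreutzer and Siebertz \cite{GKS17}.

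For the third step we clean the family of copies as in \cite{CS19,HKMPV}. We then replace the contractions and hypergraphs of \cite{CS19}, and the sources and parallel parts of \cite{HKMPV}, by one short induction. It shows that a walk following prescribed colors is forced to close up into a copy of the obstruction, whichever neighbors of these colors the oracle returns. The induction fixes one extremal vertex at a time, in the same spirit as the analysis in \cite{AGLLR}.

\subsubsection*{Organization of the paper}
The three steps occupy Sections~\ref{sec:prel}, \ref{sec:ob} and~\ref{sec:test}, and the last of these ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cl} contains a few remarks.

\section{Preliminaries}\label{sec:prel}

We write $\ve(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$, and $[d]$ for $\{1,\dots,d\}$. Throughout, $\Go$ is a fixed minor-closed class that is \emph{proper}, meaning that $K_t\notin\Go$ for some $t$. All constants may depend on $\Go$.

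\subsubsection*{Minor-closed classes}
We use Mader's theorem in the following form.

\begin{thm}[\cite{Mad67}]\label{thm:mader}
There is an integer $C\ge1$ such that every non-empty graph of $\Go$ has a vertex of degree at most $C$.
\end{thm}

Removing such vertices one at a time shows that every $G\in\Go$ has an orientation with out-degrees at most $C$. In particular, $\e(G)\le C\,\ve(G)$. The next lemma is a version of the clustering in \cite{CHW08}.

\begin{lem}\label{lem:cluster}
For every $\eta>0$ there is an integer $r(\eta)$ such that the vertex set of any $G\in\Go$ can be partitioned into parts inducing connected subgraphs of diameter at most $r(\eta)$, with at most $\eta\,\e(G)$ edges between distinct parts.
\end{lem}

\begin{proof}
Consider a partition into connected parts of diameter at most $r$, with $w$ edges between distinct parts. Contracting the parts gives a graph of $\Go$, which we orient with out-degrees at most $C$. Each part with an out-neighbor selects one to which it is joined by the most edges of $G$. At least $w/C$ edges of $G$ join a part to the part it selects.

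Color the parts red or blue independently and uniformly at random. Whenever a red part selects a blue one, merge it into that blue part. The new parts have diameter at most $3r+2$. Each selection leads to a merge with probability $\frac14$, so for some coloring at most $(1-\frac1{4C})w$ edges remain between distinct parts. Now start from the partition into singletons and apply this step $k$ times, where $(1-\frac1{4C})^k\le\eta$.
\end{proof}

Fix a sequence $r_1,r_2,\dots$ of non-negative integers. A \emph{path system of order $\ell$} consists of vertices $v_1,\dots,v_\ell$ and paths $P_{ij}$, for $1\le i\le j\le\ell$, such that
\begin{itemize}
\item $P_{ij}$ goes from $v_i$ to $v_j$ and has at most $r_i$ edges, and
\item $P_{ij}$ and $P_{i'j'}$ are vertex-disjoint whenever $j<i'$.
\end{itemize}

\begin{lem}\label{lem:paths}
For every sequence $r_1,r_2,\dots$ there is an integer $\ell\ge1$ such that no graph of $\Go$ contains a path system of order $\ell$.
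\end{lem}

\begin{proof}
Suppose that systems of all orders occur in $\Go$. Up to renaming the vertices there are finitely many systems of each order, and dropping the last index turns a system of order $\ell$ into one of order $\ell-1$. K\H{o}nig's lemma, that an infinite rooted tree with finite levels has an infinite branch, gives a system indexed by all the positive integers such that every finite subgraph of the union of its paths is in $\Go$. We reach a contradiction by finding a subdivision of $K_t$ in this union.

We first choose distinct vertices $u_1,\dots,u_t$, infinite sets $\{1,2,\dots\}=J_0\supseteq J_1\supseteq\dots\supseteq J_t$, and paths $Q_{aj}$ from $u_a$ to $v_j$ for $a\in[t]$ and $j\in J_a$, so that for each $a$,
\begin{equation}\label{eq:fan}
\text{every vertex other than $u_a$ lies on $Q_{aj}$ for only finitely many $j\in J_a$.}
\end{equation}
Suppose that $u_1,\dots,u_{a-1}$ and $J_{a-1}$ have been chosen. Each of these vertices lies on a path of the system, so by the disjointness condition we can fix $i$ so large that no $P_{ij}$ contains any of them. Take $p\le r_i$ largest such that one and the same vertex $u_a$ lies at distance $p$ from $v_i$ along $P_{ij}$ for infinitely many $j\in J_{a-1}$. Such a $p$ exists, because $p=0$ qualifies. Let $J_a$ be the set of these $j$, and let $Q_{aj}$ be the part of $P_{ij}$ from $u_a$ to $v_j$. A vertex violating \eqref{eq:fan} would appear infinitely often at one of the distances $p+1,\dots,r_i$, contrary to the choice of $p$.

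Let $a\ne b$, and let $X$ be a finite set of vertices containing neither $u_a$ nor $u_b$. By \eqref{eq:fan}, for large $j\in J_t$ the connected graph $Q_{aj}\cup Q_{bj}$ avoids $X$, so some path from $u_a$ to $u_b$ avoids $X$. We can therefore join the pairs among $u_1,\dots,u_t$ one after another, each time by a path whose interior avoids $u_1,\dots,u_t$ and all the previous paths. This is a subdivision of $K_t$.
\end{proof}

\subsubsection*{Tree-depth}
A \emph{$d$-ranking} of $G$ is a map $\rho\colon V(G)\to[d]$ such that every non-empty connected subgraph has exactly one vertex of maximum rank. The \emph{tree-depth} $\td(G)$ is the least $d\ge0$ for which $G$ has a $d$-ranking (see \cite[Chapter 6]{NO12} for equivalent definitions). Tree-depth does not increase under taking subgraphs, and the tree-depth of a disjoint union is the maximum over its terms. Giving distinct new top ranks to the vertices of a set $X$ shows that $\td(G)\le\td(G-X)+|X|$.

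We can now carry out the first step. The statement appears in \cite{EN22}.

\begin{thm}\label{thm:td}
For every $\eta>0$ there is an integer $d\ge1$ such that any $G\in\Go$ can be turned into a graph of tree-depth at most $d$ by deleting at most $\eta\,\e(G)$ edges.
\end{thm}

\begin{proof}
For $k\ge0$, call $F\in\Go$ \emph{$(\gamma,k)$-robust} if deleting at most $\gamma\,\e(F)$ edges from $F$ always leaves tree-depth greater than $k$. Robust graphs are non-empty, and they have two further properties.
\begin{itemize}
\item[(a)] If $F$ is $(\gamma,k+s)$-robust and $|X|\le s$, then $F-X$ is $(\gamma,k)$-robust. Indeed, $\e(F-X)\le\e(F)$, and putting $X$ back raises the tree-depth by at most $s$.
\item[(b)] If $F$ is $(2\gamma,k)$-robust, then it has a connected $(\gamma,k)$-robust subgraph of diameter at most $r(\gamma)$. Otherwise we could reach tree-depth at most $k$ by deleting the at most $\gamma\,\e(F)$ edges between the parts given by Lemma~\ref{lem:cluster}, and at most a fraction $\gamma$ of the edges inside each part.
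\end{itemize}

Put $r_i=r(\eta/2^i)$, take $\ell$ from Lemma~\ref{lem:paths}, and set $s=\sum_{i=1}^{\ell}(r_i+1)$ and $d=\ell s$. Suppose for a contradiction that some $G_0\in\Go$ is $(\eta,d)$-robust, and let $X_0=\emptyset$. For $j=1,\dots,\ell$ in turn, (a) and (b) give a connected subgraph $G_j$ of $G_{j-1}-X_{j-1}$ that has diameter at most $r_j$ and is $(\eta/2^j,(\ell-j)s)$-robust. Pick a vertex $v_j$ of $G_j$. For each $1\le i\le j$, let $P_{ij}$ be a shortest path from $v_i$ to $v_j$ in $G_i$. Let $X_j=\bigcup_{i\le j}V(P_{ij})$, and note that $|X_j|\le s$, as the next stage requires.

If $j<i'$, then $P_{i'j'}$ lies in $G_{i'}$, which avoids $X_j\supseteq V(P_{ij})$. So $G_0$ contains a path system of order $\ell$, a contradiction.
\end{proof}

\section{Small obstructions}\label{sec:ob}

A \emph{copy} of $H$ in $G$ is an injective map $\phi\colon V(H)\to V(G)$ that sends edges to edges. We also regard it as a subgraph of $G$.

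\subsection{Finitely many obstructions}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\dots$ has terms $x_i\le x_j$ with $i<j$. Higman's lemma \cite{Hig52} states that the finite sequences over a well-quasi-order are again well-quasi-ordered, where one sequence is below another if it is termwise below a subsequence of the other. The following consequence is due to Ding \cite{Din92} (see also \cite{NO12}), and we include the usual proof.

\begin{lem}\label{lem:finite}
For every property $\Po$ and every $d$, there is a finite set $\Ho$ of graphs outside $\Po$ such that each graph outside $\Po$ of tree-depth at most $d$ contains a copy of a member of $\Ho$.
\end{lem}

\begin{proof}
We show by induction on $d$ that, for every finite set $L$, the graphs of tree-depth at most $d$ with vertices labelled from $L$ are well-quasi-ordered by the existence of a label-preserving copy. The case $d=0$ is trivial. By Higman's lemma, applied to lists of components, it suffices to consider an infinite sequence of connected graphs $F_1,F_2,\dots$. Let $z_i$ be the top vertex in a $d$-ranking of $F_i$, so that $\td(F_i-z_i)\le d-1$. Pass to a subsequence in which all $z_i$ have the same label, and add to the label of each vertex of $F_i-z_i$ one bit recording whether it is adjacent to $z_i$. By induction, for some $i<j$ there is a copy of $F_i-z_i$ in $F_j-z_j$ preserving the new labels. It extends to $F_i$ by sending $z_i$ to $z_j$.

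Now let $\Ho$ consist of the subgraph-minimal graphs outside $\Po$ of tree-depth at most $d$, one from each isomorphism class. They are pairwise incomparable, so $\Ho$ is finite.
\end{proof}

\subsection{Many edge-disjoint copies}

The next lemma is a variant of the linear Erd\H{o}s--P\'osa property of \cite{EN22}. Families of copies are counted with multiplicity; for an edge-disjoint family this matters only when $H$ has no edges.

\begin{lem}\label{lem:pack}
For every property $\Po$ and every $\eps\in(0,1]$, there are $d\ge1$, $\alpha\in(0,1]$ and a finite set $\Ho$ of graphs outside $\Po$ such that the following holds. If an $n$-vertex graph $G\in\Go$ is $\eps$-far from $\Po$, then some subgraph of $G$ of tree-depth at most $d$ contains at least $\alpha n$ edge-disjoint copies of some $H\in\Ho$.
\end{lem}

\begin{proof}
Take $d$ from Theorem~\ref{thm:td} with $\eta=\eps/(2C)$, and take $\Ho$ from Lemma~\ref{lem:finite}. Let $M\ge1$ bound both $|\Ho|$ and the number of edges of each member of $\Ho$. Delete at most $\eta\,\e(G)\le\eps n/2$ edges from $G$ to get a graph $G'$ with $\td(G')\le d$.

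Pick edge-disjoint copies of members of $\Ho$ in $G'$ one at a time. As long as fewer than $\eps n/(2M)$ have been picked, removing their edges from $G'$ leaves a graph that differs from $G$ in fewer than $\eps n$ edges. This graph is outside $\Po$, so it contains a further copy. We thus obtain at least $\eps n/(2M)$ copies, and the lemma holds with $\alpha=\eps/(2M^2)$.
\end{proof}

\section{Testing with the random neighbor oracle}\label{sec:test}

\subsubsection*{The exploration}
We grow a subgraph $S$ of the input $G$, starting from the empty graph. In one \emph{round}, we query a random neighbor of every vertex that is in $S$ at the start of the round, and add the resulting vertices and edges to $S$ (a query at an isolated vertex returns nothing). We also add one uniformly random vertex of $G$. After $i$ rounds $S$ has fewer than $2^i$ vertices, so $q$ rounds use fewer than $2^q$ queries.

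\begin{lem}\label{lem:find}
Let $H$ be a graph with $h\ge1$ vertices, let $d\ge1$ and $\alpha\in(0,1]$, and put $\beta=\alpha/(4C(dh)^h)$. Let $G\in\Go$ have $n\ge1$ vertices, and suppose that a subgraph $G'$ of $G$ with $\td(G')\le d$ contains at least $\alpha n$ edge-disjoint copies of $H$. Then after $\lceil 6h^2/\beta\rceil$ rounds, $S$ contains a copy of $H$ with probability at least $\frac23$.
\end{lem}

\begin{proof}
\emph{Cleaning the copies.}
Fix a $d$-ranking $\rho$ of $G'$. As in color-coding \cite{AYZ95}, choose a coloring $c\colon V(G)\to V(H)$ and a map $\sigma\colon V(H)\to[d]$ independently and uniformly at random. Each of the given copies $\phi$ satisfies
\[
c(\phi(x))=x\quad\text{and}\quad\rho(\phi(x))=\sigma(x)\qquad\text{for all }x\in V(H)
\]
with probability $(dh)^{-h}$. Fix $c$ and $\sigma$ for which at least $\alpha n(dh)^{-h}=4C\beta n$ of them do, and discard the others.

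Next, as long as some vertex $v$ lies in at least one but fewer than $\beta\deg_G(v)$ of the remaining copies, discard all copies through $v$. This happens at most once for each vertex, so at most $2\beta\,\e(G)\le2C\beta n$ copies are lost, and at least $2C\beta n$ survive. Let $U\subseteq G'$ be their union. Every vertex of $U$ of color $x$ has rank $\sigma(x)$. For a subgraph $K$ of $H$, let $U_K$ be the subgraph of $U$ induced by the vertices whose color is in $V(K)$.

\medskip

\emph{Requests.}
Imagine an observer who knows $U$ and $c$, and watches the exploration without influencing it. The observer makes requests one at a time, and waits for a round that meets the current request before making the next. There are three kinds of requests. Whatever happened earlier, a round meets the current request with probability at least $\beta$, for the reasons given below.
\begin{itemize}
\item[(R1)] \emph{Given a vertex $v$ of $S\cap U$ and a neighbor $y$ of $c(v)$ in $H$, obtain an edge of $U$ from $v$ to a vertex of color $y$.} At least $\beta\deg_G(v)$ surviving copies pass through $v$. In each of them $v$ is the image of $c(v)$, so each provides such an edge, and these edges are distinct.
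\item[(R2)] \emph{Given a component $K$ of $H$ with at least one edge, obtain a vertex of $U_K$.} The graph $U_K\in\Go$ has at least $2C\beta n$ edges, and hence at least $2\beta n$ vertices.
\item[(R3)] \emph{Given a set of fewer than $h$ vertices, obtain a vertex outside it.} As $n\ge h$, a random vertex is suitable with probability at least $1/h\ge\beta$.
\end{itemize}

\begin{claim}
Let $K$ be a connected induced subgraph of $H$ with $k\ge1$ vertices, and let $W$ be a component of $U_K$ containing a vertex $v$ of $S$. With fewer than $2k^2$ requests of type \textup{(R1)}, however they are met, the observer can obtain a copy of $K$ in $S\cap W$ in which the image of each vertex $x$ has color $x$.
\end{claim}

We use induction on $k$; for $k=1$ the vertex $v$ will do. Let $z$ be a vertex of $K$ maximizing $\sigma$. Every vertex of $W$ of color $z$ has maximum rank in $W$. Since $W$ is a connected subgraph of $G'$, it follows that \emph{$W$ has at most one vertex of color $z$}. The observer proceeds as follows.
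\begin{enumerate}
\item Starting at $v$, follow the colors along a path of $K$ from $c(v)$ to $z$. This leads to a vertex $u$ of $W$ of color $z$.
\item For each component $K'$ of $K-z$, choose a neighbor $y$ of $z$ in $K'$, and request an edge from $u$ to a vertex $v'$ of color $y$. Apply the induction hypothesis to $K'$ and the component of $U_{K'}$ containing $v'$. This component lies in $W$, so we get a copy of $K'$ in $S\cap W$.
\item From each vertex of these copies whose color is adjacent to $z$, request an edge to a vertex of color $z$. This edge lies in $W$, so it ends at $u$.
\end{enumerate}
The copies found in (2) use disjoint sets of colors, none containing $z$. Together with $u$ and the edges found in (3), they form the required copy of $K$. Apart from the inductive calls, each of the three stages uses at most $k-1$ requests. The total is thus at most
\[
3(k-1)+\sum_{K'}2\,\ve(K')^2\le 3(k-1)+2(k-1)^2<2k^2,
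\]
which proves the claim.

\medskip

\emph{Finding $H$.}
For each component of $H$ with an edge, the observer makes one request (R2) and then applies the claim. The resulting copies are disjoint, since they share no color. One request (R3) for each isolated vertex of $H$ completes a copy of $H$ in $S$. A component with $k$ vertices costs at most $2k^2$ requests, so there are at most $2h^2$ in all. Given the past, each request takes at most $1/\beta$ rounds in expectation. The expected total number of rounds is therefore at most $2h^2/\beta$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$ and that $\Po$ is non-empty, so that every graph outside $\Po$ has a vertex. Take $d$, $\alpha$ and $\Ho$ from Lemma~\ref{lem:pack}, and let $q$ be at least the number of rounds in Lemma~\ref{lem:find} for every $H\in\Ho$. This choice depends only on $\Go$, $\Po$ and $\eps$. The tester runs $q$ rounds of the exploration and rejects if and only if $S\notin\Po$.

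If $G\in\Po$, then $S\in\Po$ by monotonicity, and the tester accepts. If $G$ is $\eps$-far from $\Po$, then by Lemmas~\ref{lem:pack} and~\ref{lem:find}, with probability at least $\frac23$ the graph $S$ contains a copy of some $H\notin\Po$. In that case $S\notin\Po$, and the tester rejects.
\end{proof}

\section{Conclusion}\label{sec:cl}

Minors appear only in Section~\ref{sec:prel}. The rest of the proof applies to any subgraph-closed class that has linearly many edges and satisfies the conclusion of Theorem~\ref{thm:td}. This extension can also be obtained by combining the arguments of \cite{EN22} and \cite{HKMPV}.

If the tester may additionally draw a uniformly random non-isolated vertex, then the proof gives Theorem~\ref{thm:main} with the threshold $\eps\,\e(G)$ for all inputs with at least one edge. It suffices to make one such draw per round, to use it for the requests (R2), and to let $n$ denote the number of non-isolated vertices everywhere except in (R3).

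Like \cite{EN22}, we obtain no explicit query complexity for a general monotone property. For $k$-colorability, Esperet and Norin derive tower-type bounds from quantitative forms of the results they quote. Our argument does not reproduce these bounds as it stands, because Lemmas~\ref{lem:paths} and~\ref{lem:finite} are proved through infinite sequences. All the other steps are explicit.

\end{document}
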